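\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Split}{\mathrm{Split}}

\title{A Deterministic Polynomial-Time Simplex Method:\\
Splitting Columns and Refusing Small Pivots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic simplex method that solves every linear program in
polynomial time. The program is put in homogeneous form, and each column is
replaced by geometrically scaled copies of itself. The primal simplex method is
then run on the result with a fixed objective and a constant optimality
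tolerance. It may use any pricing rule, as long as it does not stop at small
pivot elements. For an input with $N$ variables and constraints and bit length
$L$, the method takes $O(N^3L)$ pivots, which can be carried out in $O(N^4L)$
arithmetic operations. Neither the data nor the algorithm is perturbed, and
degenerate programs need no special treatment.
\end{abstract}

\section{Introduction}

The simplex method is fast on nearly every linear program that people need to
solve, and slow on examples that are easy to write down. Theory has dealt with
this gap by adding randomness. Borgwardt~\cite{Bor87} drew the input at random,
Spielman and Teng~\cite{ST04} perturbed an arbitrary input, and Kelner and
Spielman~\cite{KS06} moved the randomness into the algorithm. Behind this work
lies an older question: is there a simplex method that is fast on every input,
with no appeal to chance?

We show that there is, if the method may walk on a reformulation of its input,
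as those of~\cite{ST04} and~\cite{KS06} also do. Linear programming is
equivalent to finding a nonnegative vector of maximum support in the kernel of
an $m$-by-$n$ matrix $M$. Given such a matrix, with columns $M_1,\dots,M_n$, we
set $\rho=1+1/(32m)$, fix a large number $R$, and consider
\begin{equation}\label{eq:intro}
\begin{aligned}
\text{maximize}\quad & \sum_{i,k}\,(1-\rho^k/R)\,t_{ik}\\
\text{subject to}\quad & \sum_{i,k} t_{ik}\,\rho^k M_i=\sum_i\sum_{k<0}\rho^k M_i,
\qquad 0\le t_{ik}\le 1,
\end{aligned}
\end{equation}
where $k$ ranges over polynomially many integers. This program has the same
rows as $M$ and an obvious first vertex. We prove that a simple pivot rule
leads from that vertex, in polynomially many improving pivots, to a vertex from
which the desired kernel vector is recovered by one Gaussian elimination.

\subsection{Linear Programming and the Simplex Method}

Dantzig's simplex method~\cite{Dan63} moves between basic solutions by pivots.
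A pricing rule chooses the variable that enters the basis, and a ratio test
finds the one that leaves. Klee and Minty~\cite{KM72} showed that Dantzig's
pricing rule can take exponentially many pivots, and similar examples are known
for the other classical rules (see~\cite{AZ99}). The randomized rules of
Kalai~\cite{Kal92} and Matou\v{s}ek, Sharir and Welzl~\cite{MSW96} are
subexponential.

Polynomial time was first reached by other means, in the work of
Khachiyan~\cite{Kha79} and Karmarkar~\cite{Kar84}. A strongly polynomial
algorithm has recently been given by OpenAI~\cite{OAI26} and accelerated by Li,
Tang and Fang~\cite{LTF26}. None of these is a simplex method.

A method that walks on the input polytope is limited by the diameter of that
polytope. The diameter is at most quasi-polynomial~\cite{KK92}, but OpenAI has
reported a disproof of the polynomial Hirsch conjecture (see~\cite{CW26}). This
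rules out, for such walks, any bound polynomial in the number of facets. It is
therefore natural to change the polytope. Kaibel and Kukharenko~\cite{KaK24}
constructed extended formulations of linear diameter, but no pivot rule is
known to find their short paths.

\subsection{Smoothed Analysis and Related Work}

Spielman and Teng~\cite{ST04} proved that a two-phase shadow-vertex method takes
an expected number of pivots polynomial in the dimensions and in $1/\sigma$ when
Gaussian noise of standard deviation $\sigma$ is added to the constraints. After
several improvements, including~\cite{Ver09,DH20}, Bach and Huiberts~\cite{BH25}
obtained $O(\sigma^{-1/2}d^{11/4}\log^{7/4}n)$ pivots for $d$ variables and $n$
constraints. All of these results concern the shadow-vertex rule, and their
noise destroys both sparsity and degeneracy. Spielman and Teng asked about other
pivot rules, about degenerate programs, and about perturbations that preserve
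zeros.

The work closest to ours is that of Kelner and Spielman~\cite{KS06}, who gave a
\emph{randomized} simplex algorithm that is polynomial in the bit length of the
input. They reduce linear programming to certifying boundedness, and run the
shadow-vertex rule repeatedly with random right-hand sides, adjusting the
distributions between attempts. Bach, Black, Huiberts and Kafer~\cite{BBHK26}
analyze the shadow-vertex rule under the random bound perturbations used in
solvers. Their bound is polynomial in the inverse of the feasibility tolerance
and in the mean width of the feasible region.

Our ingredients are classical. Splitting a variable into bounded pieces is the
standard device of separable programming~\cite{Dan63,HS90}. Moving through
several breakpoints in one iteration goes back to Barrodale and
Roberts~\cite{BR73}, and was developed by Fourer~\cite{Fou85}. The preference
for large pivot elements is due to Harris~\cite{Har73}, and counting exchanges
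by the growth of a determinant appears in Knuth~\cite{Knu85}. The objective
of~\eqref{eq:intro} discretizes a logarithmic potential in the tradition of
Karmarkar. Our method can thus be read as a discrete form of Zangwill's convex
simplex method~\cite{Zan67} applied to such a potential. Related ideas are used
in interior-point methods that move along cycles of a
network~\cite{WZ92,CKL22} or precondition with a basis of large
volume~\cite{SG20}. What we add is a way of combining these ingredients in which
every step is an improving simplex pivot on one fixed linear program, and a
proof that few steps are needed.

\subsection{Our Results}

We consider programs of the form
\begin{equation}\label{eq:LP}
\text{maximize } c^Tx \quad\text{subject to}\quad Ax\le b,\quad x\ge 0,
\end{equation}
and let $N$ be one more than the total number of rows and columns of $A$. In
Section~\ref{sec:homog} we define a parameter $L$ for arbitrary real data. For
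integer data, it is at most a constant times the bit length of the input.

Our main result, Theorem~\ref{thm:main}, is that~\eqref{eq:LP} can be solved
exactly and deterministically with $O(N^3L)$ improving simplex pivots. The
pivots fall into $O(N^2L)$ \emph{rounds}, and a round can be executed in
$O(N^2)$ arithmetic operations, like one iteration of the textbook method. To
our knowledge, this is the first deterministic polynomial bound for a simplex
method on general linear programs.

The bound does not depend on the pricing rule. A round may begin with any
candidate whose reduced cost exceeds a constant tolerance. One may choose among
the candidates by largest coefficient, steepest edge, least index, or at random.

Two further results come from the same analysis. Theorem~\ref{thm:feasible}
applies the method to a given polytope with a known interior point. All iterates
are then feasible, and the number of pivots is logarithmic in the accuracy and
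in the size of the polytope. Corollary~\ref{cor:smoothed} bounds the smoothed
complexity of the method under the zero-preserving and relative perturbations
proposed in~\cite{ST04}. The dependence on $1/\sigma$ is logarithmic.

\subsection{Intuition Through Determinants}

A pivot makes little progress when the entering variable is blocked almost at
once by a basic variable. If the pivot element is large, such a pivot is still
useful, because it multiplies the determinant of the basis by that element, and
the determinant cannot grow for long. The harmful pivots are those that are
short and also have a small pivot element.

In~\eqref{eq:intro}, such pivots can be refused. A variable that blocks has a
neighbor whose column and cost are almost the same. By entering that neighbor
next, we continue along almost the same line. The objective then rises a little
more slowly, and the loss is proportional to the pivot element. If we do this
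only for small pivot elements, the losses are too small to stop the ascent.
Each round therefore ends in one of two ways. Either the entering variable
travels from one bound to the other, and the objective rises by a constant, or
a large pivot element is met, and the determinant rises by a constant factor.

\subsection{Discussion}

We should be clear about what is not proved. Our method walks
on~\eqref{eq:intro}, not on the polytope of~\eqref{eq:LP}, and our bound is not
strongly polynomial. The walk stops when the reduced costs are within
tolerance. This suffices to solve~\eqref{eq:LP} exactly, but it need not
solve~\eqref{eq:intro} exactly.

Once reformulations are allowed, one can obtain short simplex paths by solving
the program first, or by encoding a computation in the constraints
(compare~\cite{DS19}). We do neither. The reformulation only copies columns, and
the pivot rule only compares reduced costs with $1/2$ and tableau entries
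with $2$.

\section{Notation and Mathematical Preliminaries}

We write $\one$ for the all-ones vector and $\ln^+r$ for $\max(0,\ln r)$. For a
matrix $M$, we write $M_i$ for its $i$th column and $M_B$ for the columns
indexed by $B$. Inequalities between vectors hold in every coordinate.

\subsection{Simplex Pivots}

Consider a program $\max\{\gamma^Tt: Ct=\beta,\ 0\le t\le\one\}$ in which $C$
has $m$ rows and rank $m$. A \emph{basic feasible solution} is a feasible $t$
together with $m$ \emph{basic} variables with independent columns, such that
every other variable is $0$ or $1$. Its \emph{price vector} $y$ satisfies
$y^TC_j=\gamma_j$ for all basic $j$, and the \emph{reduced cost} of variable
$j$ is $\gamma_j-y^TC_j$.

In a \emph{pivot}, one nonbasic variable \emph{enters}. It moves away from its
bound, and the basic variables move so as to preserve the equations. The motion
stops when continuing would take some variable outside $[0,1]$. One such
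variable \emph{leaves} and is declared nonbasic. It may be the entering variable
itself, and ties may be broken arbitrarily. The pivot is \emph{improving} if the
objective strictly increases in the direction of motion. That is, the entering
variable is at $0$ with positive reduced cost, or at $1$ with negative reduced
cost. The step may have length zero.

\subsection{Tableaux}

Let $M\in\R^{m\times n}$ have rank $m$. We let $\kappa(M)\ge1$ be the largest
absolute value of an entry of a tableau $M_B^{-1}M$, over all bases $B$. We let
$S(M)$ be the set of indices $i$ for which some $v\ge0$ has $Mv=0$ and $v_i>0$.
Adding such vectors gives one whose support is all of $S(M)$.

\begin{proposition}[Small witnesses]\label{pro:witness}
For each $i$ there is a vector $v$ with $0\le v\le\kappa(M)\one$ and $v_i=1$
that lies in the kernel of $M$ if $i\in S(M)$, and in the row space of $M$ if
$i\notin S(M)$.
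\end{proposition}
\begin{proof}
If $i\in S(M)$, let $v$ be a vertex of $\{v\ge0: Mv=0,\ v_i=1\}$. The columns
$M_j$ with $j\neq i$ and $v_j>0$ are independent. Extend them to a basis $B$.
The corresponding $v_j$ are then entries of $-M_B^{-1}M_i$.

If $i\notin S(M)$, then $\{y: M^Ty\ge0,\ M_i^Ty=1\}$ is nonempty by Farkas'
lemma, and it has a vertex $y$ because $M$ has rank $m$. There is a basis
$B\ni i$ with $M_j^Ty=0$ for all $j\in B\setminus\{i\}$. So $v^T=y^TM$ is a row
of $M_B^{-1}M$.
\end{proof}

\subsection{The Homogeneous Form}\label{sec:homog}

We use the standard self-dual system (see~\cite{Tuc56,YTM94}). Given the data
of~\eqref{eq:LP}, define the $N$-by-$N$ and $N$-by-$2N$ matrices
\begin{equation}\label{eq:Z}
Z=\begin{pmatrix}0&-A&b\\ A^T&0&-c\\ -b^T&c^T&0\end{pmatrix},
\qquad M=\begin{pmatrix}I&-Z\end{pmatrix},
\end{equation}
and set
\[
L=\ln\bigl(2N\kappa(M)\bigr).
\]
By Cramer's rule, every tableau entry of $M$ is, up to sign, a ratio of two
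minors of $Z$, where the empty minor is $1$. For integer data, Hadamard's
inequality then bounds $L$ by a constant times the bit length.

Call $w$ a \emph{Tucker vector} if $w\ge0$, $Zw\ge0$ and $w+Zw>0$.
Tucker~\cite{Tuc56} proved that every real skew-symmetric matrix has one.

\begin{proposition}[Reduction]\label{pro:reduction}
If $(Zw,w)\ge0$ has support $S(M)$, then $w$ is a Tucker vector. Every Tucker
vector yields optimal solutions of~\eqref{eq:LP} and its dual, or a certificate
that one of the two is infeasible.
\end{proposition}
\begin{proof}
The kernel of $M$ consists of the vectors $(Zw,w)$. By Tucker's theorem, $S(M)$
contains $j$ or $N+j$ for every $j\le N$, which gives the first claim.

Write a Tucker vector as $w=(y,x,\tau)$. Then $Ax\le\tau b$, $A^Ty\ge\tau c$ and
$c^Tx\ge b^Ty$. If $\tau>0$, then $x/\tau$ and $y/\tau$ are optimal by weak
duality. If $\tau=0$, then $c^Tx>b^Ty$. So either $b^Ty<0$, and $y$ certifies
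that the primal is infeasible, or $c^Tx>0$, and $x$ certifies that the dual is
infeasible.
\end{proof}

In the last case the primal is infeasible or unbounded, and solving it again
with $c=0$ decides which.

\subsection{Probability}

The following lemma is needed only in Section~\ref{sec:smoothed}.

\begin{lemma}[Polynomials are rarely small]\label{lem:poly}
Let $f$ be a nonzero polynomial with integer coefficients, of total degree at
most $e$ and degree at most $2$ in each variable. If its variables are
independent and have densities at most $\varphi\ge1$, then
$\E|f|^{-1/4}\le(3\sqrt\varphi)^e$.
\end{lemma}
\begin{proof}
If $X$ has density at most $\varphi$, then for every complex $\alpha$,
\[
\E|X-\alpha|^{-1/2}\le\varphi\int_{|t|\le1/(2\varphi)}|t|^{-1/2}\,dt\le3\sqrt\varphi .
\]
We use induction on $e$. A nonzero integer constant has absolute value at least
$1$. Otherwise, choose a variable $X$ that occurs in $f$, and let $f_1$ be the
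leading coefficient of $f$ as a polynomial in $X$. Then $f_1$ satisfies the
hypotheses with $e-1$ in place of $e$. Once the other variables are fixed, $f$
is $f_1$ times one or two factors $X-\alpha$. By the Cauchy--Schwarz inequality,
the expectation of $|f|^{-1/4}$ over $X$ is at most $3\sqrt\varphi\,|f_1|^{-1/4}$.
\end{proof}

\section{The Threshold Simplex Method}

From now on, $M$ is any real $m$-by-$n$ matrix whose first $m\geq 1$ columns
form the identity, and
\[
h=\frac1{32m},\qquad \rho=1+h,\qquad P=\{u\ge0: Mu=M\one\}.
\]

\subsection{The Split Program}

\begin{definition}[Split program]
For $g\in\R^n$ and a positive integer $K$, the program $\Split(M,g,K)$ has a
variable $t_{ik}\in[0,1]$, called \emph{piece} $(i,k)$, for each $1\le i\le n$
and $-K\le k<K$. It is
\[
\text{maximize }\sum_{i,k}(1-\rho^kg_i)\,t_{ik}
\quad\text{subject to}\quad
\sum_{i,k}t_{ik}\,\rho^kM_i=\sum_i\sum_{k<0}\rho^kM_i .
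\]
\end{definition}

To a solution $t$ we associate the positive vector $u$ given by
\[
u_i=\rho^{-K}+h\sum_k\rho^kt_{ik}.
\]
The equations of the split program say exactly that $Mu=M\one$. One should think
of piece $(i,k)$ as the interval $[\rho^k,\rho^{k+1}]$, which has length
$h\rho^k$.

\begin{definition}[Ordered solution]
A basic feasible solution is \emph{ordered} if, for every $i$, the sequence
$t_{i,-K},\dots,t_{i,K-1}$ consists of nonbasic ones, then at most one basic
variable, and then nonbasic zeros.
\end{definition}

In an ordered solution, let $B$ be the set of indices $i$ that have a basic
piece, and call that piece $(i,k_i)$. Then $B$ is a basis of $M$. We have
$\rho^{k_i}\le u_i\le\rho^{k_i+1}$ for $i\in B$, and $u_j$ is a power of $\rho$
for $j\notin B$. The absolute value of the determinant of the basis is
\[
D=|\det M_B|\prod_{i\in B}\rho^{k_i}.
\]
The \emph{initial solution} has $t_{ik}=1$ for $k<0$ and $t_{ik}=0$ for $k\ge0$,
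with the pieces $(1,0),\dots,(m,0)$ basic. It is ordered, and it has $u=\one$
and $D=1$.

Let $\ell$ be the continuous function on $(0,\infty)$ with $\ell(1)=0$ and slope
$\rho^{-k}$ on $[\rho^k,\rho^{k+1}]$, and set
\[
\Phi(u)=\sum_i\ell(u_i)-g^Tu .
\]
On ordered solutions, the objective of the split program is $\Phi(u)/h$ plus a
constant. The slope of $\ell$ at $x$ is positive and at most $2/x$, so
\begin{equation}\label{eq:ell}
\ell(rx)-\ell(x)\le2\ln^+r\qquad\text{for all } r,x>0 .
\end{equation}

If $y$ is the price vector, we put $s=g+M^Ty$. The reduced cost of piece $(i,k)$
is then $1-\rho^ks_i$.

\begin{definition}[Eligible piece]
In an ordered solution, let $j\notin B$ have $u_j=\rho^k$. Piece $(j,k)$ is
\emph{eligible} if its reduced cost is at least $1/2$. Piece $(j,k-1)$ is
\emph{eligible} if its reduced cost is at most $-1/2$. No other pieces are
eligible.
\end{definition}

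\begin{proposition}[Stopping]\label{pro:stop}
If $\rho^{-K}<u_i<\rho^K$ for all $i$ and no piece is eligible, then
$1/2<u_is_i<2$ for all $i$.
\end{proposition}
\begin{proof}
For $i\in B$ we have $s_i=\rho^{-k_i}$, so $1\le u_is_i\le\rho$. For $j\notin B$
we have $1-u_js_j<1/2$ and $1-u_js_j/\rho>-1/2$.
\end{proof}

\subsection{Formal Description}

\begin{center}
\fbox{\begin{minipage}{5.4in}
\textbf{threshold simplex method}\\
Input: an ordered solution of $\Split(M,g,K)$.\\
While some piece is eligible, perform a \emph{round}:
\begin{enumerate}
\item[(1)] Choose any eligible piece, and call it the \emph{leader}.
\item[(2)] Call $i\in B$ \emph{heavy} if the tableau entry in the leader's column
  and the row of $(i,k_i)$ has absolute value at least $2$. Call the other
  indices in $B$ \emph{light}.
\item[(3)] Pivot, with the leader entering.
\item[(4)] While the piece $(i,k)$ that has just left has a light index $i$,
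  pivot again. Enter $(i,k+1)$ if $(i,k)$ left at $1$, and enter $(i,k-1)$ if it
  left at $0$.
\end{enumerate}
\end{minipage}}
\end{center}

The labels heavy and light stay fixed throughout a round. A round is \emph{full}
if it ends with the leader leaving, and \emph{blocked} if it ends with a piece of
a heavy index leaving. Every pivot uses the ordinary ratio test, so steps
(1)--(4) are a pivot rule in the usual sense.

\subsection{Implementation}\label{sec:impl}

The split program never has to be written down. It suffices to store $u$, the
numbers $\rho^{k_i}$, and the tableau $M_B^{-1}M$. From these, $s$ and the
eligible pieces are found in $O(mn)$ operations.

We will see in Lemma~\ref{lem:round} that a round moves $u$ along a single line,
and that each light index changes its piece at most three times. The end of the
round is therefore found by one ratio test over the leader and the heavy
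indices, after which the $k_i$ are updated in $O(m)$ operations. A blocked round
exchanges one element of $B$, and a full round leaves $B$ unchanged. So a round
costs $O(mn)$ arithmetic operations, apart from the choice in step (1). For the
largest-coefficient and steepest-edge rules, that choice costs no more.

\section{Path Length}

This section bounds the number of rounds in terms of the growth of the objective
and of the determinant. The bound holds for every $M$ and $g$, for every choice
of leaders, and for every way of breaking ties.

\begin{theorem}[Path Length]\label{thm:path}
Suppose that the threshold simplex method performs $r$ rounds, starting from an
ordered solution with $|\log_\rho u_i|\le K-4r$ for all $i$. Then every pivot is
improving, each round has at most $3m+1$ pivots, and the final solution is
ordered. If the rounds take $u$ to $u'$ and $D$ to $D'$, then
\[
r\le154\,m\bigl(\Phi(u')-\Phi(u)\bigr)+2\ln(D'/D).
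\]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:round}(a), the hypothesis of that lemma holds at the start of
each of the $r$ rounds. This gives the first three claims.

Let $F$ rounds be full and $r-F$ be blocked. By Lemma~\ref{lem:round}(c), no
round decreases $\Phi$, and each full round increases it by at least
$h/4=1/(128m)$. Hence $F\le128m(\Phi(u')-\Phi(u))$. By Lemma~\ref{lem:det},
\[
\ln(D'/D)\ge\frac{r-F}{2}-\frac{F}{10}.
\]
So $r\le\frac65F+2\ln(D'/D)$, and $\frac65\cdot128<154$.
\end{proof}

\subsection{One Round}

\begin{lemma}[Anatomy of a round]\label{lem:round}
Consider a round that starts from an ordered solution with
$|\log_\rho u_i|\le K-4$ for all $i$.
\begin{enumerate}
\item[(a)] Every piece that the round asks for exists. The round ends at an
  ordered solution, and it changes each $\log_\rho u_i$ by at most $4$.
\item[(b)] Each light index changes its piece at most three times, and no other
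  index in $B$ changes its piece. So the round has at most $3m+1$ pivots.
\item[(c)] Every pivot is improving. If the round is full, it increases the
  objective of the split program by at least $1/4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $B$, $(k_i)_{i\in B}$ and $u^0$ describe the solution at the start of the
round. Let $(j,k_j)$ be the leader, and let $J=B\cup\{j\}$. Let $d$ be the vector
supported on $J$ with $Md=0$ and $d_j=\pm\rho^{k_j}$, where the sign is $+$ if
the leader starts at $0$ and $-$ if it starts at $1$. The tableau entry examined
in step (2) has absolute value
\[
a_i=|d_i|\,\rho^{-k_i}.
\]

We first show that the following holds just before each pivot of the round.
\begin{quote}
$(*)$ Each $i\in J$ has exactly one piece $(i,k_i')$ that is basic or about to
enter. The lower pieces of $i$ are at $1$, and the higher ones are at $0$. The
entering piece has $d_i\ne0$, and it is at $0$ if $d_i>0$ and at $1$ if $d_i<0$.
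Pieces of indices outside $J$ have not moved.
\end{quote}
This is true before the first pivot. Suppose that it is true before some pivot.
The $m+1$ columns $\rho^{k_i'}M_i$, for $i\in J$, have rank $m$. So, up to
scaling, their only linear dependence has coefficients
\[
v_i=d_i\,\rho^{-k_i'} .
\]
The entering piece moves in the direction of the sign of its $d_i$. Hence the
pivot moves the $m+1$ pieces in direction $v$, and it moves $u$ in direction
$hd$. The piece that leaves has $d_i\neq0$, and it leaves at $1$ if $d_i>0$ and
at $0$ if $d_i<0$. If $i$ is light, step (4) restores $(*)$. Otherwise the round
ends, and the solution is ordered.

The leader keeps its piece during the round, and $|v_j|=1$. So at all times
$u=u^0+\theta hd$, where $\theta\in[0,1]$ is the distance that the leader has
traveled. The round is full only if it ends with $\theta=1$.

Only light indices change pieces. A light index $i$ has
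\[
|u_i-u^0_i|\le h\,a_i\rho^{k_i}<2h\rho^{k_i}.
\]
Its changes all go in one direction. Before it could ask for a fourth change,
$u_i$ would have to cross three whole pieces, of total length at least
$h\rho^{k_i}(\rho^{-1}+\rho^{-2}+\rho^{-3})>2h\rho^{k_i}$. Therefore
$|k_i'-k_i|\le3$ throughout. Each pivot other than the last is followed by such
a change, which proves (b). Since $\log_\rho u_i^0-1\le k_i\le\log_\rho u_i^0$
for $i\in J$, all pieces used lie within $[\rho^{-4}u^0_i,\rho^4u_i^0]$, which
proves (a).

During a pivot, the objective increases with $\theta$ at the rate
\[
\sum_{i\in J}(1-\rho^{k_i'}g_i)\,v_i=\sum_{i\in J}d_i\,(\rho^{-k_i'}-g_i).
\]
For the first pivot, this is the absolute value of the reduced cost of the
leader, which is at least $1/2$. For a later pivot, it differs from that value
by at most
\[
\sum_{i\text{ light}}a_i\,\bigl|\rho^{k_i-k_i'}-1\bigr|
\le2m(\rho^3-1)\le8mh=\frac14 .
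\]
So the rate is always at least $1/4$, which proves (c).
\end{proof}

\subsection{The Determinant}

\begin{lemma}[Determinant of the basis]\label{lem:det}
Under the conditions of Lemma~\ref{lem:round}, a full round decreases $\ln D$ by
at most $1/10$, and a blocked round increases $\ln D$ by at least $1/2$.
\end{lemma}
\begin{proof}
We keep the notation of the previous proof, and let $k_i'$ and $D'$ refer to the
end of the round. By Lemma~\ref{lem:round}(b),
\[
\prod_{l\in B}\rho^{k_l'-k_l}\ge\rho^{-3m}\ge e^{-3mh}=e^{-3/32}.
\]
A full round does not change $B$, so $D'\ge e^{-3/32}D$.

Suppose that the round is blocked by the heavy index $i$. The new basis of $M$
is $J\setminus\{i\}$, and $k_i'=k_i$. By Cramer's rule,
$|\det M_{J\setminus\{i\}}|=|\det M_B|\,|d_i|/\rho^{k_j}$. Thus
\[
D'=|\det M_B|\,|d_i|\prod_{l\in B\setminus\{i\}}\rho^{k_l'}
=a_i\,|\det M_B|\prod_{l\in B}\rho^{k_l'}\ge2e^{-3/32}D .
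\]
Finally, $3/32<1/10$ and $\ln2-3/32>1/2$.
\end{proof}

\section{Analysis of a Complete Simplex Algorithm}

For $R\ge8n$, we set
\[
T(R)=\lceil630\,mn\ln R\rceil,\qquad K(R)=4\,(T(R)+1).
\]
The algorithm below does not need to know $\kappa(M)$.

\begin{center}
\fbox{\begin{minipage}{5.4in}
\textbf{complete algorithm}\\
Input: $A$, $b$, $c$.
\begin{enumerate}
\item[(1)] Form $M$ as in~\eqref{eq:Z}, so that $m=N$ and $n=2N$. Let $R$ be the
  larger of $8n$ and the largest absolute value of an entry of $M$.
\item[(2)] Run the threshold simplex method on $\Split(M,\one/R,K(R))$ from the
  initial solution. Let $u$ be the vector at which it stops.
\item[(3)] Let $S=\{i:u_i^2>R\}$, and let $I$ index a maximal independent set of
  columns of $M_S$. Let $u^*$ be the solution of $Mu^*=0$ that is zero outside
  $S$ and equals $u_i-1$ for $i\in S\setminus I$.
\item[(4)] Write $u^*=(Zw,w)$. If $w$ is a Tucker vector, return it. Otherwise
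  replace $R$ by $R^2$ and go to step (2).
\end{enumerate}
\end{minipage}}
\end{center}

\begin{theorem}[Main]\label{thm:main}
For all real $A$, $b$ and $c$, and for every pricing rule, the complete algorithm
finds optimal solutions of~\eqref{eq:LP} and its dual, or a certificate that one
of them is infeasible. It performs $O(N^2L)$ rounds, which consist of $O(N^3L)$
pivots, all of them improving. With largest-coefficient pricing it uses
$O(N^4L)$ arithmetic operations, and on rational data it runs in deterministic
polynomial time.

If the algorithm is started with any $R\ge(4N\kappa(M))^4$, then one run of the
simplex method suffices, and that run has $O(N^2\ln R)$ rounds.
\end{theorem}
\begin{proof}
By Proposition~\ref{pro:reduction}, any vector that is returned solves the
problem. By Lemma~\ref{lem:stops}, a run with parameter $R$ has $O(N^2\ln R)$
rounds. By Lemma~\ref{lem:rounding} and Proposition~\ref{pro:reduction}, the
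algorithm returns as soon as $R\ge(4N\kappa(M))^4$.

As $M$ is one of its own tableaux, the first value of $R$ is at most
$16N\kappa(M)$. Each repetition doubles $\ln R$, so the values of $\ln R$ that
are used sum to $O(L)$. The bounds on pivots and operations now follow from
Theorem~\ref{thm:path} and Section~\ref{sec:impl}. Step (3) adds $O(N^3)$
operations per run.

For rational data, each split program has polynomial encoding length. The
numbers stored are obtained from its basic solutions and from tableaux of $M$,
and so they have polynomial length as well.
\end{proof}

For integer data, Hadamard's inequality supplies in advance a value of $R$ for
which one run suffices, and for which $\ln R$ is at most a constant times the bit
length.

\subsection{Bounding the Run}

\begin{lemma}[Possible gain]\label{lem:gain}
Let $u,u'\in P$ be positive, and let $0<\alpha\le1$. Suppose that $s-g$ lies in
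the row space of $M$, and that $\alpha\le u_is_i\le\beta$ for all $i$. Then
\[
\Phi(u')-\Phi(u)\le n\Bigl(\beta+2\ln\frac4\alpha\Bigr)
-\frac\alpha2\sum_i\frac{u_i'}{u_i}.
\]
\end{lemma}
\begin{proof}
Let $r_i=u_i'/u_i$. Since $M(u'-u)=0$, we have
\[
g^T(u'-u)=s^T(u'-u)\ge\sum_i(\alpha r_i-\beta).
\]
By~\eqref{eq:ell}, $\Phi(u')-\Phi(u)\le\sum_i(2\ln^+r_i-\alpha r_i+\beta)$. It
remains to note that $2\ln^+r-\alpha r/2\le2\ln(4/\alpha)$ for all $r>0$.
\end{proof}

\begin{lemma}[Length of a run]\label{lem:stops}
Let $R\ge8n$ bound the absolute values of the entries of $M$. On
$\Split(M,\one/R,K(R))$, the threshold simplex method started at the initial
solution stops within $T(R)$ rounds. When it stops, $u_is_i>1/2$ for all $i$.
\end{lemma}
\begin{proof}
Suppose that it performs $r=T(R)+1$ rounds and reaches $u'$ and $D'$. As
$K(R)=4r$, Theorem~\ref{thm:path} applies. Use Lemma~\ref{lem:gain} with
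$u=\one$, $s=g=\one/R$, $\alpha=1/R$ and $\beta=1$. Since
$1+2\ln(4R)\le4\ln R$ for $R\ge8$, it gives
\[
0\le\Phi(u')-\Phi(\one)\le4n\ln R-\frac1{2R}\sum_iu_i' .
\]
In particular, $u'_i\le8nR\ln R\le R^3$ for all $i$. Every $m$-by-$m$ minor of
$M$ has absolute value at most $m!\,R^m\le R^{2m}$, so $D'\le R^{5m}$. The
initial solution has $D=1$. Theorem~\ref{thm:path} now gives
\[
r\le616\,mn\ln R+10\,m\ln R\le T(R),
\]
a contradiction.

So the method stops within $T(R)$ rounds. At that point
$|\log_\rho u_i|\le4T(R)<K(R)$ by Lemma~\ref{lem:round}(a), and
Proposition~\ref{pro:stop} applies.
\end{proof}

\begin{lemma}[Rounding]\label{lem:rounding}
Let $\kappa=\kappa(M)$. If $R\ge(2n\kappa)^4$, then in step (3) we have
$S=S(M)$, and $u^*$ is nonnegative with support $S$.
\end{lemma}
\begin{proof}
Fix $i$, and let $v$ be the vector given by Proposition~\ref{pro:witness}. If
$i\notin S(M)$, then $v$ is orthogonal to $u-\one$, which lies in the kernel of
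$M$. Hence
\[
u_i\le v^Tu=v^T\one\le n\kappa<\sqrt R .
\]
If $i\in S(M)$, then $v$ is orthogonal to $s-\one/R=M^Ty$. By
Lemma~\ref{lem:stops}, $s$ is positive, so $s_i\le v^Ts=v^T\one/R\le n\kappa/R$.
By the same lemma,
\[
u_i>\frac1{2s_i}\ge\frac R{2n\kappa}>\sqrt R .
\]
Thus $S=S(M)$.

Let $z=u-\one$, and let $\bar S$ be the complement of $S$. Then $Mz=0$, and
$|z_i|\le n\kappa$ for $i\in\bar S$. The vector
$M_{\bar S}z_{\bar S}=-M_Sz_S$ lies in the span of $M_I$, so it equals $M_Ip$
for a unique $p$. Extend $I$ to a basis $B$. The entries of $p$ are entries of
$M_B^{-1}M_{\bar S}z_{\bar S}$, and so they have absolute value at most
$n^2\kappa^2$. On $S$, the vector $u^*$ is obtained from $z$ by adding $p$ to the
coordinates in $I$. So for $i\in S$,
\[
u_i^*\ge\sqrt R-1-n^2\kappa^2\ge3n^2\kappa^2-1>0 . \qedhere
\]
\end{proof}

\subsection{Staying Inside a Given Polytope}

The homogeneous form can be avoided when a positive feasible point is known.
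After scaling and reordering the variables and applying row operations, the
feasible region is then $P=\{u\ge0:Mu=M\one\}$. The feasible region of the split
program projects onto the part of $P$ in which all coordinates lie in
$[\rho^{-K},\rho^K]$, and it does not depend on the objective.

\begin{theorem}[Feasible paths]\label{thm:feasible}
Let $R\ge8n$ bound the absolute values of the entries of $M$ and the coordinates
of the points of $P$. Suppose that $c^Tu$ varies by at most $1$ on $P$. For an
integer $q\ge0$, let $T=\lceil1100\,mn(q+\ln R)\rceil$ and $K=4(T+1)$. Run the
threshold simplex method on $\Split(M,2^jc,K)$ for $j=0,\dots,q$, starting from
the initial solution and beginning each run where the previous one stopped. Then
there are at most $T$ rounds in all, every iterate lies in $P$, and the last one
satisfies
\[
c^Tu<\min_{x\in P}c^Tx+2n\,2^{-q}.
\]
\end{theorem}
\begin{proof}
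Consider the first $T+1$ rounds, or all of them if there are fewer. By
Lemma~\ref{lem:round}(a), Theorem~\ref{thm:path} applies to the part of each run
that they contain, and Proposition~\ref{pro:stop} applies whenever a run stops
within $T$ rounds of the start.

By~\eqref{eq:ell}, run $0$ increases its $\Phi$ by at most
$2n\ln R+1\le3n\ln R$. When a run stops, $1/2<u_is_i<2$. The next run doubles
$g$, so Lemma~\ref{lem:gain} applies to it with $2s$ in place of $s$, $\alpha=1$
and $\beta=4$. That run therefore increases its $\Phi$ by at most $7n$. At all
times $D\le R^{2m}R^m$.

We add the bounds of Theorem~\ref{thm:path} over the runs. The determinant terms
telescope, and the number of rounds considered is at most
\[
154\,m\,(3n\ln R+7nq)+6m\ln R\le T .
\]
So these are all the rounds. At the end $s>0$, and for every $x\in P$ we have
$2^qc^T(u-x)=s^T(u-x)\le s^Tu<2n$.
\end{proof}

\subsection{Sparse and Relative Perturbations}\label{sec:smoothed}

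We return to the two models of Spielman and Teng that keep zeros in place. In
both, the nonzero entries $\bar x$ of $A$, $b$ and $c$ satisfy $|\bar x|\le1$,
and each is perturbed using its own independent standard Gaussian $\xi$. A
\emph{zero-preserving} perturbation replaces $\bar x$ by $\bar x+\sigma\xi$. A
\emph{relative} perturbation replaces it by $\bar x(1+\sigma\xi)$.

\begin{corollary}[Smoothed complexity]\label{cor:smoothed}
Let $0<\sigma\le1$. Under zero-preserving perturbations, the expected number of
rounds of the complete algorithm is $O(N^3\ln(N/\sigma))$. Under relative
perturbations it is $O(N^3\ln(N\lambda/\sigma))$, where $\lambda\ge1$ is such
that every nonzero entry has $|\bar x|\ge1/\lambda$.
\end{corollary}
\begin{proof}
Let $\varphi=1/\sigma$ in the first model and $\varphi=\lambda/\sigma$ in the
second. Every perturbed entry $X$ has density at most $\varphi$, and
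$\E|X|\le2$. Each $X$ occurs twice in $Z$. So each minor $f$ of $Z$ that is not
identically zero satisfies the conditions of Lemma~\ref{lem:poly} with $e=N$.
There are at most $4^N$ such minors, counting the empty one. By Jensen's
inequality,
\[
\E\ln\max_f\frac1{|f|}\le4\ln\sum_f\E|f|^{-1/4}\le4N\ln(12\sqrt\varphi).
\]
Also $|f|\le\bigl(N(1+\sum_X|X|)\bigr)^N$ for every $f$, so
$\E\ln\max_f|f|\le N\ln(N(1+2N^2))$. Tableau entries are ratios of minors, and
hence $\E L=O(N\ln(N\varphi))$. The corollary follows from
Theorem~\ref{thm:main}.
\end{proof}

\section{Discussion and Open Questions}

\subsection{Practicality of the Analysis}

We have not tried to optimize the constants, and we have not tested the method
on real instances. Its steps are short, because the analysis assumes that all
$m$ basic variables may work against the leader at once. An implementation would
presumably let the leader cross many pieces while the objective still rises. The
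bases that the method uses are bases of $M$ with rescaled columns, so they are as
sparse as those of $M$.

\subsection{Further Analysis of the Simplex Algorithm}

\begin{itemize}
\item Now that linear programming has a strongly polynomial algorithm, one may
  ask for a strongly polynomial simplex method on a reformulation as simple as
  ours. Our method is not one. A round changes each $u_i$ by a factor of at most
  $\rho^4$, so the number of rounds must grow with $\ln R$ whenever $S(M)$ is
  nonempty and is found.
\item Step (4) of our rule remembers which indices are light. Is some classical
  deterministic rule without memory polynomial on the split program, or on a
  similar one?
\item Can the $O(N^2L)$ rounds be reduced to $O(NL)$? This would bring the bound
  closer to the linear number of pivots seen in practice.
\end{itemize}

\subsection{Degeneracy}

The analysis makes no assumption of general position, and the initial solution
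is in fact degenerate. A blocked round may leave $u$ unchanged, but it still
increases the determinant. The threshold rule therefore cannot cycle, however
ties are broken.

\subsection{Smoothed Analysis}

Corollary~\ref{cor:smoothed} answers the question of Spielman and Teng about
zero-preserving perturbations for methods that may reformulate their input. For
relative perturbations, it leaves a factor $\ln\lambda$, which is at most
proportional to the bit length but is not bounded in terms of $N$. We do not know
whether, in either model, the perturbed polytope itself has short paths to its
optimum. Bland's rule remains exponential in both~\cite{BBHK26}.

\end{document}
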